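\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\widetilde X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Path}{\mathrm{Path}}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\fall}{fall}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the path formula for the geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Sigur\dh sson proved that path lattice cohomology computes the
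geometric genus of superisolated and of Newton non-degenerate singularities with
rational homology sphere links. We give a simpler proof. The Newton
non-degenerate case follows by rounding a generic line segment and applying
Demazure vanishing. The superisolated case no longer requires the lattice
cohomology of surgery manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We begin with the statement; the definitions are collected in
Section~\ref{s:2}.

Let $(X,0)$ be a complex normal surface singularity whose link $M$ is a rational
homology sphere. As in \cite{NS}, we assume throughout that the anticanonical
cycle $Z_K$ is integral, which is automatic for hypersurfaces. A \emph{path} is
a sequence of cycles on the minimal good resolution which goes from $0$ to $Z_K$
by adding one exceptional curve at a time. Every path $\gamma$ gives an upper
bound $eu(\bH^0(\gamma))$ for the geometric genus $p_g$ \cite{N08}. We write
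\[\Path:=\min_\gamma\, eu(\bH^0(\gamma)).\]

\begin{theorem}[N\'emethi--Sigur\dh sson \cite{NS}]\label{th:main}
One has $p_g=\Path$ in each of the following cases.

(a) $p_g=eu(\bH^0(M))$. This includes the germs which satisfy the
Seiberg--Witten Invariant Conjecture and have $\bH^q(M)=0$ for $q\geq1$, such as
the weighted homogeneous and the minimally elliptic ones.

(b) $(X,0)$ is superisolated, with any number of cusps. In this case
$p_g=eu(\bH^0(M))$ as well.

(c) $(X,0)$ is a hypersurface with non-degenerate Newton principal part.

\noindent The identity persists in equisingular deformations of hypersurfaces.
\end{theorem}

\subsection{}
The longest part of \cite{NS} is the proof of (c). It uses the minimal Newton
diagrams of \cite{BN} and Oka's algorithm. A path is built from a ratio test and
a completion operator. Its steps are matched with lattice points by a study of
triangles and trapezoids, and the Newton filtration is then compared with the
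divisorial one. The method was developed further in \cite{Si}. In \cite{NS2} it
was extended to Weil divisors in toric varieties, where a `diagonal' sequence is
again shown to count the lattice points under the diagram.

Part (b) is deduced in \cite{NS} from two results. One is the computation of the
lattice cohomology of surgery manifolds \cite{NR}, which rests on the reduction
theorem \cite{LN}. The other is the theorem of Borodzik and Livingston on
rational cuspidal curves \cite{BL}.

\subsection{}
Our starting point is that one need not construct a path. It suffices to give a
sequence of cycles on any good resolution, which may start below $0$ and need
not be increasing (Proposition~\ref{prop:walk}).

For (c) we can therefore use any toric resolution adapted to the equation. We
keep from \cite{NS,NS2} the idea of following a straight line, but we make the
line generic and simply round it up. The resulting divisors are perturbations of
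those which define multiplier ideals of monomial ideals, cf.\ \cite{Ho}. One
application of Demazure vanishing shows that every step is sharp. We do not
determine the resolution graph, classify faces, or count lattice points.

For (b) a direct estimate replaces \cite{NR} and \cite{LN}. Heegaard Floer
theory is still needed, for one inequality of \cite{BL}. We derive that
inequality in \ref{ss:HF} from general theorems of the theory. The argument
there is that of Borodzik and Livingston, cut down to what we use.

Section~\ref{s:2} contains the general facts and part (a), and
Section~\ref{s:SI} proves (b). Section~\ref{s:toric} recalls the toric
resolution, and Section~\ref{s:NN} proves (c).

\section{The geometric genus, paths and walks}\label{s:2}

\subsection{Preliminaries: cycles and sections}
Let $\X\to X$ be a good resolution of a small Stein representative, and put
$\cO=\cO_{\X}$. The exceptional curves $E_v\simeq\bP^1$ form a basis of a
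negative definite lattice $L$. Inequalities, maxima and minima of cycles are
taken coefficientwise. The cycle $Z_K$ is defined by $(Z_K,E_v)=(E_v,E_v)+2$,
and $\chi(z):=-(z,z-Z_K)/2$. Thus $\chi(Z_K-z)=\chi(z)$ and
\begin{equation}\label{eq:step}
\chi(z+E_v)-\chi(z)=1-(z,E_v).
\end{equation}
Distinct curves intersect non-negatively. Hence, if $z\leq z'$ have the same
$E_v$--coefficient, then
\begin{equation}\label{eq:mono}
\chi(z'+E_v)-\chi(z')\leq\chi(z+E_v)-\chi(z).
\end{equation}

On the minimal good resolution $Z_K\geq0$. Indeed, on the minimal resolution
$-Z_K$ is nef. So either $Z_K=0$, and this resolution is good (of type A-D-E),
or all coefficients of $Z_K$ are at least $1$. The latter property survives the
blow-up of a singular point of the exceptional curve.

By normality $H^0(\cO(-z))\subset H^0(\cO)$ for every $z\in L$, with equality if
$z\leq0$. Let $\hh(z)$ be the codimension. Then
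\begin{equation}\label{eq:pg}
\hh(Z_K)=p_g.
\end{equation}
Indeed, on the minimal good resolution the Grauert--Riemenschneider vanishing
$H^1(\cO(-Z_K))=0$ and the identity $\chi(Z_K)=0$ give
$\hh(Z_K)=h^0(\cO_{Z_K})=h^1(\cO_{Z_K})=p_g$. A blow-up $b$ with exceptional
curve $F$ replaces $Z_K$ by $b^*Z_K-F$, which does not change $H^0(\cO(-Z_K))$.

In particular, for an effective cycle $z\geq Z_K$,
\begin{equation}\label{eq:pos}
\chi(z)=h^0(\cO_z)-h^1(\cO_z)\geq\hh(z)-p_g\geq0.
\end{equation}

\subsection{Preliminaries: lattice cohomology and path lattice cohomology}
A \emph{walk} is a sequence $\gamma=(z_0,\dots,z_t)$ in $L$ with steps
$z_{i+1}-z_i=\pm E_{v(i)}$. It is \emph{increasing} if all the signs are $+$.
Put
\begin{align*}
\rise(\gamma)&:=\textstyle\sum_i\max\{0,\chi(z_{i+1})-\chi(z_i)\},\\
\fall(\gamma)&:=\textstyle\sum_i\max\{0,\chi(z_i)-\chi(z_{i+1})\}.
\end{align*}
Their difference is $\chi(z_t)-\chi(z_0)$, so they agree for walks from $0$ to
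$Z_K$.

For $N\in\Z$, let $S_N\subset L\otimes\R$ be the union of the unit lattice
cubes, of all dimensions, whose vertices satisfy $\chi\leq N$. Two lattice
points lie in the same component of $S_N$ exactly when a walk in $S_N$ joins
them. By definition $\bH^q(M)=\bigoplus_NH^q(S_N,\Z)$, and
\[eu(\bH^0(M))=-\min\chi+\sum_{N\geq\min\chi}(b_0(S_N)-1).\]
These do not depend on the good resolution \cite{N08}. Since $0\in S_N$ exactly
when $N\geq0$,
\begin{equation}\label{eq:eu}
eu(\bH^0(M))=\#\{(N,\Sigma):\ \Sigma\text{ is a component of }S_N,\
0\notin\Sigma\}.
\end{equation}

For a path $\gamma$, the number $eu(\bH^0(\gamma))$ is defined in the same way,
using only the vertices and edges of $\gamma$. The components counted at level
$N$ then correspond to the steps with $\chi(z_i)>N\geq\chi(z_{i+1})$. Hence
$eu(\bH^0(\gamma))=\fall(\gamma)=\rise(\gamma)$.

The sequence $0\to\cO(-z-E_v)\to\cO(-z)\to\cO_{E_v}(-z)\to0$ and
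\eqref{eq:step} give
\begin{equation}\label{eq:h0}
\hh(z+E_v)-\hh(z)\leq h^0(\cO_{E_v}(-z))=\max\{0,\chi(z+E_v)-\chi(z)\}.
\end{equation}
Summing along a path, we recover the bound
\begin{equation}\label{eq:lower}
p_g\leq\Path.
\end{equation}

\subsection{From walks to paths}
The use of \eqref{eq:mono} below is standard for computation sequences, cf.\
\cite{La72,N08}. A version of Step 3 appears in \cite[\S2.3]{NaN}.

\begin{proposition}\label{prop:walk}
Let $\gamma$ be a walk, on any good resolution, from a cycle $z_0\leq0$ to
$Z_K$. Then $\Path\leq\rise(\gamma)$.
\end{proposition}

\begin{proof}
We modify $\gamma$ three times, each time deleting repeated terms.

\emph{Step 1.} Put $x_i:=\max\{0,z_0,\dots,z_i\}$. If $x_{i+1}\neq x_i$, then
both sequences make the same step $+E_v$, and $z_i\leq x_i$ have the same
$E_v$--coefficient. So $x=(x_i)$ is an increasing walk from $0$ to a cycle
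$\geq Z_K$, and $\rise(x)\leq\rise(\gamma)$ by \eqref{eq:mono}.

\emph{Step 2.} Suppose that $b:\X\to\X'$ is the blow-up of a point of another
good resolution, with exceptional curve $F$. Then $x_i':=b_*x_i$ is an
increasing walk from $0$ to a cycle $\geq Z_K$ on $\X'$. Write
$x_i=b^*x_i'+k_iF$, so that
\[\chi(x_i)=\chi(x_i')+k_i(k_i+1)/2.\]
There are three kinds of steps.
\begin{itemize}
\item Adding a curve disjoint from $F$ fixes $k_i$. It contributes equally to
$\rise(x)$ and $\rise(x')$.
\item Adding $F$ moves $k_i$ from some $k-1$ to $k$. It contributes
$\max\{0,k\}$ to $\rise(x)$ and nothing to $\rise(x')$.
\item Adding another curve which meets $F$ moves $k_i$ from some $k$ to $k-1$.
It contributes at most $\max\{0,k\}$ more to $\rise(x')$ than to $\rise(x)$.
\end{itemize}
As $k_0=0$, for each $k\geq1$ there are at least as many moves $k-1\mapsto k$ as
moves $k\mapsto k-1$. Hence $\rise(x')\leq\rise(x)$. By induction we may assume
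that $\X$ is the minimal good resolution.

\emph{Step 3.} Now $y_i:=\min\{x_i,Z_K\}$ is a path. If $y_{i+1}\neq y_i$, then
both sequences make the same step $+E_v$, and $y_i\leq x_i$ have the same
$E_v$--coefficient. By \eqref{eq:mono} and \eqref{eq:pos},
\[\Path\leq\fall(y)\leq\fall(x)=\rise(x)-\chi(x_t)\leq\rise(x).\qedhere\]
\end{proof}

\subsection{The proof of Theorem \ref{th:main}(a)}
By \eqref{eq:lower} it suffices to prove the next inequality, which is stated in
\cite{NS} on the basis of \cite{N08}.

\begin{lemma}\label{lem:upper}
$\Path\leq eu(\bH^0(M))$.
\end{lemma}

\begin{proof}
Call a walk \emph{$N$--simple} if it never returns to a component of $S_N$ which
it has left. Take any walk from $0$ to $Z_K$. It is $N$--simple for all large
$N$.

Suppose that it is $N'$--simple for all $N'>N$, but leaves a component $\Sigma$
of $S_N$ and later returns. Replace this excursion by a walk in $\Sigma$. This
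lowers the number of steps which enter $S_N$. The walk stays $N'$--simple for
$N'>N$, since the old and the new portion both lie in the component of $S_{N'}$
containing $\Sigma$. Repeating this, and descending to $N=\min\chi$, we obtain a
walk $\gamma$ which is $N$--simple for every $N$.

Now $\fall(\gamma)$ is the number of steps entering $S_N$, summed over $N$. Each
component is entered at most once, and those containing $0$ are never entered.
By \eqref{eq:eu}, $\rise(\gamma)=\fall(\gamma)\leq eu(\bH^0(M))$. Apply
Proposition~\ref{prop:walk}.
\end{proof}

The supplementary statements of the theorem follow as in \cite{NS}. By
\cite{N11}, the Seiberg--Witten Invariant Conjecture is the identity
\[p_g=eu(\bH^0(M))+\textstyle\sum_{q\geq1}(-1)^q\operatorname{rank}\bH^q(M).\]
So it gives the hypothesis of (a) when the higher $\bH^q(M)$ vanish. For
weighted homogeneous and minimally elliptic germs both the conjecture
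\cite{N05,NO} and the vanishing \cite[\S4]{N08} are known.

An equisingular deformation of hypersurfaces preserves the link, hence $\Path$,
and the Milnor number $\mu$. It then preserves $p_g$, by Laufer's formula
$\mu=12p_g+(Z_K,Z_K)+\operatorname{rank}L$ \cite{La77}.

\section{The superisolated case: proof of Theorem \ref{th:main}(b)}\label{s:SI}

\subsection{}\label{ss:SI}
As in \cite{NS}, let $X=\{f_d+f_{d+1}=0\}$, where $f_d$ and $f_{d+1}$ are forms
of degrees $d\geq2$ and $d+1$, the curve $C=\{f_d=0\}\subset\bP^2$ is
irreducible, and $f_{d+1}$ is generic. The assumption on $M$ means that $C$ is
rational and its singular points $p_1,\dots,p_\nu$ are cusps, that is, locally
irreducible. Let $\Lambda_i$ be the semigroup of $(C,p_i)$, let $\delta_i$ be
its number of gaps, and put $H_i(\beta):=\#\{s\in\Lambda_i:s<\beta\}$. Then
$\delta:=\sum_i\delta_i=(d-1)(d-2)/2$.

Blowing up the origin gives a smooth surface $\widehat X$ with exceptional curve
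$C$ \cite{Lu}. On it $(C,C)=-d$, and the anticanonical cycle is $(d-2)C$. A
non-zero polynomial of degree at most $d-3$ vanishes along $C$ to order at most
$d-3$. So \eqref{eq:pg} gives $p_g\geq\binom d3$. By \eqref{eq:lower} and
Lemma~\ref{lem:upper}, all of (b) follows once we show
\begin{equation}\label{eq:goal}
eu(\bH^0(M))\leq\tbinom d3.
\end{equation}

\subsection{The inequality of Borodzik and Livingston}\label{ss:HF}
Put $R=(\Z/2)[U,U^{-1}]$, with $\deg U=-2$. To a knot $\cK\subset S^3$ one
associates a graded, $\Z^2$--filtered complex $CFK^\infty(\cK)$ of $R$--modules,
whose homology is $R$. It is defined up to filtered homotopy equivalence. We use
four general facts; see also \cite[\S4]{BL} for (F2) and (F3).

\begin{itemize}
\item[(F1)] The complex of a connected sum is the tensor product of the
complexes \cite[Theorem 7.1]{OS04}.

\item[(F2)] For the link $\cK_i$ of $(C,p_i)$ the complex is a staircase
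\cite{He,OS05}. It has one basis element $a_\beta$ for each term $\pm t^\beta$
of the Alexander polynomial $(1-t)\sum_{s\in\Lambda_i}t^s$, at filtration level
$(H_i(\beta)+\delta_i-\beta,\,H_i(\beta))$. The positive terms give cycles of
degree $0$. A negative term gives an element of degree $1$, whose boundary is
the sum of its two neighbours.

\item[(F3)] Let $n>2\,\mathrm{genus}(\cK)$ and $|s|\leq n/2$. Take the
$spin^c$--structure on the trace of the $n$--surgery whose Chern class has value
$2s-n$ on the generator of $H_2$. Its restriction to $S^3_n(\cK)$ has correction
term
\[\frac{(2s-n)^2-n}{4n}-2V_s.\]
Here $V_s$ is the least integer $V$ such that the generator of
$H_0(CFK^\infty(\cK))$ is represented by a cycle of filtration level
$\leq(V,V+s)$ \cite[\S4]{OS04}.

\item[(F4)] The correction term vanishes for a $spin^c$--structure which extends
over a rational homology ball \cite[\S9]{OS03}.
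\end{itemize}

\begin{lemma}[cf.\ \cite{BL}]\label{lem:BL}
For each $0\leq j\leq d-3$ there are integers $\beta_i\geq0$ with
\[\textstyle\sum_iH_i(\beta_i)+\max\{0,\,jd+1-\sum_i\beta_i\}\leq\binom{j+2}2.\]
\end{lemma}

\begin{proof}
A regular neighbourhood of $C$ in $\bP^2$ consists of a ball around an arc of
$C$ through the cusps, and a $2$--handle around the rest of $C$. So it is the
trace of the $d^2$--surgery on $\cK=\cK_1\#\cdots\#\cK_\nu$. Its complement is a
rational homology ball, since $C$ is a topological sphere generating
$H_2(\bP^2,\Q)$.

Put $s=jd+1-\delta$. Then $|s|<\delta$, and $2s-d^2=(2j+3-2d)d$ is an odd
multiple of $d$. So the $spin^c$--structure of (F3) extends over $\bP^2$. By
(F4),
\[V_s=\big((2j+3-2d)^2-1\big)/8=\tbinom{j+2}2-s.\]

Map each staircase to $R$ by sending the basis elements of degree $0$ to $1$ and
the others to $0$. The tensor product of these maps is a chain map
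$CFK^\infty(\cK)\to R$, which is non-zero on $H_0$. Hence every cycle
representing the generator of $H_0$ has a term
$a_{\beta_1}\otimes\cdots\otimes a_{\beta_\nu}$. Take a cycle of level
$\leq(V_s,V_s+s)$. For such a term of it, $h:=\sum_iH_i(\beta_i)$ satisfies
\[h+\delta-\textstyle\sum_i\beta_i\leq V_s\qquad\text{and}\qquad h\leq V_s+s.\]
These are the two required inequalities.
\end{proof}

\subsection{Slices of the lattice}
For $0\leq j\leq d-3$ take the $\beta_i$ of Lemma~\ref{lem:BL}. Let
$I_j\subset\cO_{\widehat X}$ be the ideal of functions of order at least
$\beta_i$ on the branch $(C,p_i)$, for every $i$. Its colength is
$\sum_iH_i(\beta_i)$. Blowing up over the cusps, choose a good resolution
$b:\X\to\widehat X$ on which each $I_j$ becomes invertible, say
$I_j\cO=\cO(-A_j)$.

Let $E_0$ and $C^*$ be the strict and the total transform of $C$, and let
$L_0\subset L$ be spanned by the curves contracted by $b$. Then
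$L=\Z C^*\oplus L_0$ is an orthogonal sum. We call $jC^*+L_0$ the $j$-th
\emph{slice}; slicing in this way also underlies \cite{NR}. For $A\in L_0$,
\[\chi(jC^*+A)=\chi_j+\chi(A),\qquad
\text{where }\chi_j:=\chi(jC^*)=dj(j+2-d)/2.\]

\begin{lemma}\label{lem:slice}
A component of $S_N$ which meets the $j$-th slice contains $jC^*$.
\end{lemma}

\begin{proof}
It suffices to move any non-zero $A\in L_0$ one step towards $0$ without
increasing $\chi$. Write $A=A_+-A_-$, with $A_\pm\geq0$ having no common curve.

If $A_-\neq0$, then $(A,A_-)>0$. So $(A,E_v)\geq1$ for some $E_v\leq A_-$, and
$\chi(A+E_v)\leq\chi(A)$.

If $A_-=0$, then $\chi(A)=h^0(\cO_A)>0$, because $R^1b_*\cO=0$. So
$(A-Z_K,E_v)\leq-1$ for some $E_v\leq A$, and
$\chi(A-E_v)-\chi(A)=(A-Z_K,E_v)+1\leq0$.
\end{proof}

Let $N_j$ be the least $N$ such that a component of $S_N$ meets both the $j$-th
and the $(j+1)$-st slice. By the lemma, $jC^*$ and $(j+1)C^*$ lie in one
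component of $S_N$ for all $N\geq N_j$.

\begin{lemma}\label{lem:N}
One has $N_j\leq\chi_j$ for $j<0$, $N_j\leq\chi_{j+1}$ for $j>d-3$, and
$N_j\leq\chi_j+\binom{j+2}2$ for $0\leq j\leq d-3$.
\end{lemma}

\begin{proof}
Adding $E_0$ to $jC^*+A$ leads to the next slice. By \eqref{eq:step},
\begin{equation}\label{eq:N}
N_j\leq\chi_j+\chi(A)+\max\{0,\,jd+1-(A,E_0)\}\qquad(A\in L_0).
\end{equation}
Taking $A=0$ gives the first claim. The symmetry $z\mapsto Z_K-z$ exchanges the
slices $j$ and $d-2-j$. Hence $N_j=N_{d-3-j}$, and since
$\chi_{d-3-j}=\chi_{j+1}$, the second claim follows from the first.

For the third take $A=A_j$. As $E_0$ is the normalization of $C$, we have
$(A,E_0)\geq\sum_i\beta_i$. Locally over $\widehat X$ the sheaf $\cO(-A)$ is a
quotient of a sum of copies of $\cO$. The fibres of $b$ have dimension at most
$1$, so $R^1b_*\cO(-A)=0$. Therefore $\cO_{\widehat X}/I_j$ maps onto
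$b_*\cO_A$, and $\chi(A)\leq h^0(\cO_A)\leq\sum_iH_i(\beta_i)$. Now use
\eqref{eq:N} and Lemma~\ref{lem:BL}.
\end{proof}

\subsection{The proof of \eqref{eq:goal}}
Let $\Sigma$ be a component of $S_N$ with $0\notin\Sigma$. By
Lemma~\ref{lem:slice} it contains some $kC^*$; take $|k|$ minimal. If $k<0$,
then $N\geq\chi_k\geq N_k$, so $(k+1)C^*\in\Sigma$, contrary to minimality.
Hence $k=j+1$ with $j\geq0$, and $\chi_{j+1}\leq N<N_j$. By Lemma~\ref{lem:N}
this forces $j\leq d-3$.

The pair $(N,j)$ determines $\Sigma$. Using \eqref{eq:eu} and
$\chi_0=\chi_{d-2}$, we get
\[eu(\bH^0(M))\leq\sum_{j=0}^{d-3}(N_j-\chi_{j+1})
=\sum_{j=0}^{d-3}(N_j-\chi_j)\leq\sum_{j=0}^{d-3}\binom{j+2}2=\binom d3.\]
This proves (b).\qed

\section{Preliminaries on toric resolutions}\label{s:toric}

\subsection{The Newton polyhedron}
Let $X=\{f=0\}\subset\C^3$, and let $\Gamma_+$ be the Newton polyhedron of $f$.
Non-degeneracy means that for each compact face of $\Gamma_+$, the sum of the
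terms of $f$ on that face defines a smooth, possibly empty, hypersurface of
$(\C^*)^3$.

We may assume that $\Gamma_+$ meets all three axes. Indeed, if it misses the
$x_1$--axis, add $cx_1^n$ to $f$. For large $n$ this does not change the
analytic type, by finite determinacy. A compact face not containing $(n,0,0)$ is
an old face, with its old polynomial. Any other compact face has a polynomial
$g+cx_1^n$, which defines the fibre $g/x_1^n=-c$ in the torus. This fibre is
smooth for generic $c$.

\subsection{The resolution}\label{ss:res}
We regard $\ell\in\R^3_{\geq0}$ as a linear function, and put
$m(\ell):=\min_{\Gamma_+}\ell$. The function $m$ is concave, and it vanishes on
the boundary of the octant. Choose a regular fan subdividing the octant, but not
its boundary, on whose cones $m$ is linear. Let $\cR$ be the set of primitive
generators of its rays. It consists of the three coordinate functions and a set
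$\cR_+$ of strictly positive vectors.

Let $Y\to\C^3$ be the corresponding toric modification, with invariant divisors
$D_\ell$, $\ell\in\cR$. For $\ell\in\cR_+$ the divisor $D_\ell$ is a smooth
complete toric surface. By non-degeneracy, the strict transform $\X$ of $X$ is
transverse to all orbits over the origin, and is a good resolution of $X$
\cite{Oka}. Thus the curves $E_\ell:=\X\cap D_\ell$, $\ell\in\cR_+$, are smooth,
possibly empty or disconnected. They contain no invariant curve, and each $E_v$
is a component of exactly one of them.

Write $\mathbf 1=(1,1,1)$. We have $\dv(x^p)=\sum\ell(p)D_\ell$,
$\dv(f)=\X+\sum m(\ell)D_\ell$ and $K_Y=\sum(\ell(\mathbf 1)-1)D_\ell$. By
adjunction,
\begin{equation}\label{eq:ZK}
Z_K=\sum_{\ell\in\cR_+}\big(m(\ell)-\ell(\mathbf 1)+1\big)E_\ell.
\end{equation}

\subsection{Demazure vanishing}
If $P$ is an invariant nef $\Q$--divisor on a smooth complete toric variety $D$,
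then
\begin{equation}\label{eq:Dem}
H^i(D,\cO_D(\lfloor P\rfloor))=0\qquad\text{for }i>0;
\end{equation}
see \cite[Theorem 9.3.5]{CLS}. Nefness can be tested on the invariant curves.

\section{The Newton non-degenerate case: proof of Theorem \ref{th:main}(c)}
\label{s:NN}

\subsection{The sequence of divisors}
Take $\varepsilon\in\Q^3_{>0}$ with $\ell(\varepsilon)<1$ for all $\ell\in\cR$,
and put $u:=\mathbf 1-\varepsilon$. For $0\leq r\leq1$ define
\[c_\ell(r):=r\,m(\ell)-\ell(u),\qquad
Z(r):=\sum_{\ell\in\cR}\lceil c_\ell(r)\rceil D_\ell.\]
For the coordinate functions $c_\ell$ is a constant in $(-1,0)$. So
$z(r):=Z(r)|_{\X}$ belongs to $L$. Since
$\lceil-\ell(u)\rceil=1-\ell(\mathbf 1)$, we have $z(0)\leq0$, and $z(1)=Z_K$ by
\eqref{eq:ZK}.

We choose $\varepsilon$ so that \emph{for each $r$ at most one of the numbers
$c_\ell(r)$ is an integer.} This is possible. If $c_\ell(r)=k$ and
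$c_{\ell'}(r)=k'$ are integers and $\ell\neq\ell'$, then
\[(k+\ell(u))/m(\ell)=(k'+\ell'(u))/m(\ell').\]
As $\ell,\ell'$ are not proportional and $k,k'$ are bounded, $u$ only has to
avoid finitely many planes.

Thus $Z(r)$ changes at finitely many rational values $r\in(0,1)$. At each of
them $c_\lambda(r)\in\Z$ for a single $\lambda\in\cR_+$, and immediately
afterwards the divisor is $Z(r)+D_\lambda$.

\begin{lemma}\label{lem:onto}
If $c_\lambda(r)\in\Z$, then the restriction map
\[H^0(\X,\cO(-z(r)))\to H^0(E_\lambda,\cO_{E_\lambda}(-z(r)))\]
is surjective.
\end{lemma}

\begin{proof}
Write $D=D_\lambda$, $Z=Z(r)$ and $c_\ell=c_\ell(r)$. We extend sections of
$\cO_Y(-Z)$ from $E_\lambda$ to $D$, and then from $D$ to $Y$. Restricting to
$\X$ then proves the lemma.

The invariant curves of $D$ are the $B_\ell=D\cap D_\ell$, where $\ell$ runs
over the neighbours of $\lambda$ in the fan. Pick $q\in\Z^3$ with
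$\lambda(q)=c_\lambda$. The $\Q$--divisor $\dv(x^q)-\sum c_\ell D_\ell$ does not
contain $D$, and it is $\Q$--linearly equivalent to $r\X$. Its restriction to
$D$,
\[A:=\textstyle\sum_\ell(\ell(q)-c_\ell)B_\ell,\]
therefore satisfies $A\sim_\Q rE_\lambda$. Moreover
$\cO_Y(-Z)|_D\simeq\cO_D(\lfloor A\rfloor)$, and by the choice of $\varepsilon$
no coefficient of $A$ is an integer.

\emph{From $E_\lambda$ to $D$.} Let $B$ be an invariant integral divisor on $D$
linearly equivalent to $E_\lambda$. It is nef, since $E_\lambda$ contains no
invariant curve. Hence $B-A\sim_\Q(1-r)E_\lambda$ is nef. Since
$K_D=-\sum B_\ell$ and $A$ has no integral coefficient,
\[K_D+B-\lfloor A\rfloor=B-\lceil A\rceil=\lfloor B-A\rfloor.\]
By Serre duality and \eqref{eq:Dem},
$H^1(D,\cO_D(\lfloor A\rfloor-E_\lambda))=0$. So every section extends from
$E_\lambda$ to $D$.

\emph{From $D$ to $Y$.} The sections of $\cO_Y(-Z)|_D$ are spanned by the
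monomials $x^p$, $p\in\Z^3$, with $\lambda(p)=c_\lambda$ and
$\ell(p)\geq c_\ell$ for all neighbours $\ell$ of $\lambda$. For such a $p$, the
function $\ell\mapsto\ell(p+u)-r\,m(\ell)$ is convex on the octant and linear on
each cone of the fan. It vanishes at $\lambda$, and it is non-negative on the
cones containing $\lambda$, which form a neighbourhood of $\lambda$. A local
minimum of a convex function is global. Hence $\ell(p)\geq c_\ell$ for all
$\ell\in\cR$, that is, $x^p\in H^0(Y,\cO_Y(-Z))$.
\end{proof}

\subsection{The end of the proof}
Let $r$ run from $0$ to $1$. At each change $z\mapsto z+E_\lambda$ of the cycle
$z(r)$, add the components of $E_\lambda$ one at a time. This gives a walk
$\gamma$ from $z(0)\leq0$ to $Z_K$.

The components of $E_\lambda$ are disjoint. So, by the equality in
\eqref{eq:h0}, this change contributes $h^0(\cO_{E_\lambda}(-z))$ to
$\rise(\gamma)$. By Lemma~\ref{lem:onto}, that number is
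$\hh(z+E_\lambda)-\hh(z)$. Summing over all changes and using \eqref{eq:pg},
\[\rise(\gamma)=\hh(Z_K)-\hh(z(0))=p_g.\]
Proposition~\ref{prop:walk} gives $\Path\leq p_g$, and \eqref{eq:lower} gives
equality.\qed

\end{document}
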